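\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\title[The convergence problem with degenerate noise]{The convergence problem for monotone mean field games with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that open-loop Nash equilibria of large differential games converge, with a rate, to the mean field game equilibrium when the couplings are monotone in the sense of Lasry and Lions and the idiosyncratic noise is allowed to degenerate or vanish. The horizon is arbitrary, the costs are not convex in the state, and the value function may have shocks. Without common noise, the empirical measure converges at the optimal rate $N^{-1/2}$. With common noise, this rate holds for the average cost and for the conditional law of any fixed number of players. The main tool is a new consequence of semiconcavity: the value, averaged against a bounded density, is a $C^{1,1}$ function of the cost.
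\end{abstract}

\maketitle

\section{Introduction}

We study the behavior, as $N\to\infty$, of the game in which player $i\in\{1,\dots,N\}$ chooses a control $\alpha^i$, moves on the torus $\T^d$ according to
\begin{equation}\label{state}
dX^i_t=\alpha^i_t\,dt+\sigma(X^i_t)\,dB^i_t+\sigma^0dW_t,\qquad X^i_0=\xi^i,
\end{equation}
and seeks to minimize
\begin{equation}\label{cost}
J^i(\alpha^1,\dots,\alpha^N)=\E\Big[\int_0^T\big(L(X^i_t,\alpha^i_t)+F(X^i_t,m^{N,i}_t)\big)dt+G(X^i_T,m^{N,i}_T)\Big].
\end{equation}
Here $m^{N,i}_t=\frac1{N-1}\sum_{j\ne i}\delta_{X^j_t}$, the initial positions $\xi^i$ are independent with law $m_0$, the $B^i$ are the idiosyncratic noises, and $W$ is the common noise. The matrix $\sigma$ may be degenerate, and the deterministic game $\sigma=0$, $\sigma^0=0$ is included.

When there is no common noise, the expected limit is the mean field game (MFG) system
\begin{equation}\label{mfg}
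\left\{
\begin{aligned}
&-\partial_tu-\tr(aD^2u)+H(x,Du)=F(x,m_t), && u_T=G(\cdot,m_T),\\
&\partial_tm-\dv\big(\dv(am)+mD_pH(x,Du)\big)=0, && m|_{t=0}=m_0,
\end{aligned}
\right.
\end{equation}
where $a=\frac12\sigma\sigma^\tau$ and $H(x,p)=\sup_\alpha\{-p\cdot\alpha-L(x,\alpha)\}$. With common noise, it is the stochastic version of \eqref{mfg} solved by Cardaliaguet, Seeger and Souganidis \cite{CSS}.

The convergence problem is to justify this limit and to quantify it. Under the monotonicity condition of Lasry and Lions \cite{LL}, it was solved for nondegenerate noise by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}, using a smooth solution of the master equation. For degenerate noise there is no such solution in general. Even when $F$ and $G$ do not depend on $m$, the gradient $Du$ can be discontinuous, and a small change in the cost can send a player along a completely different trajectory. As far as we know, no rate of convergence has been obtained for general monotone couplings in this regime. The purpose of this paper is to supply one for open-loop equilibria.

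\subsection{Informal discussion of the main results}

Our starting point is the method of \cite{CSS}. There, semiconcavity takes the place of ellipticity. It is preserved by the degenerate Hamilton-Jacobi-Bellman (HJB) flow and by conditional expectations. It also bounds the divergence of $b=D_pH(x,Du)$ from above, which gives $L^1$ estimates for the linearized equation.

We apply this idea to a family of solutions $u^\theta$ whose cost depends affinely on a parameter $\theta$, and we treat $\theta$ as one more space variable. Joint semiconcavity in $(x,\theta)$ implies that $S=\kappa-\partial^2_\theta u$, for a suitable constant $\kappa$, is a nonnegative subsolution of the linearized equation written \emph{in conservation form} (Proposition \ref{P:L1}). The negative part of $\dv b$, which is discarded in the usual $L^1$ estimate, is exactly what absorbs the quadratic source term in the equation for $S$. Hence $\partial_\theta^2u$ is bounded in $L^1(dx)$, whatever the shocks.

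The first main result (Theorem \ref{T:stability}) is the resulting stability inequality. Suppose that $m_0$ has a bounded density and that $X$, $X'$ are generated by controls which are within $e$ and $e'$ of being optimal. Then
\begin{equation}\label{informal}
\E\big[\phi(X_t)-\phi(X'_t)\big]\le e+e'+C\,\E\|\phi\|_{C^2}^2
\end{equation}
for every test function $\phi$ in a bounded subset of $C^2$. The function $\phi$ may depend on the common noise and on the noises of the other players.

From \eqref{informal} we deduce that the MFG has a unique equilibrium $m$ adapted to $W$ (Theorem \ref{T:MFG}), and that it generates $O(1/N)$-Nash equilibria of the $N$-player game (Theorem \ref{T:converse}).

We then prove that every $\eps$-Nash equilibrium is close to $m$. Let $m^N_t=\frac1N\sum_i\delta_{X^i_t}$. Without common noise (Theorem \ref{T:sharp}),
\[
\sup_{t\in[0,T]}\E\|m^N_t-m_t\|^2_{H^{-s}}\le C\Big(\eps+\frac1N\Big),
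\]
which is optimal in both $\eps$ and $N$. With common noise (Theorem \ref{T:common}), the average cost and the conditional law of $k$ players converge at the rate $(\eps+1/N)^{1/2}$.

Two limitations should be stated. With common noise, we obtain only the rate $(\eps+1/N)^{1/4}$ for the empirical measure itself, and we do not claim that it is optimal. Closed-loop equilibria, in which the other players react to a deviation, are not considered.

\subsection{Previous work on the convergence problem}

Mean field games were introduced in \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}. The construction of approximate Nash equilibria from a solution of the MFG is classical; see \cite{HMC,CD}, and \cite{CS} for first-order games with common noise. The usual argument bounds the gain from deviating by the fluctuations of the empirical measure, which are of order at least $N^{-1/2}$.

In the opposite direction, Lacker \cite{L16} and Fischer \cite{F} showed by compactness that limit points of open-loop equilibria solve the MFG in a weak sense. Fischer and Silva \cite{FS} treated deterministic games. These results allow degenerate noise but give no rate. For closed-loop equilibria with nondegenerate noise, see Lacker and Le Flem \cite{LLF}.

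Rates and fluctuations were derived from the master equation in \cite{CDLL,CD,DLR}. Lauri\`ere and Tangpi \cite{LT}, Jackson and Tangpi \cite{JT}, and Jackson and M\'esz\'aros \cite{JM} obtained rates from forward-backward stochastic differential equations. Cirant, Jackson and Redaelli \cite{CJR} compared open-loop, closed-loop and distributed equilibria under semi-monotonicity conditions. The quantitative results known to us require nondegenerate idiosyncratic noise, or a smallness or dissipativity condition, or displacement monotonicity, which is a convexity condition in the state. These hypotheses serve to make the optimal feedback Lipschitz. We assume none of them.

The use of semiconcavity for uniqueness goes back to Kru\v{z}kov \cite{K}. It was developed into an $L^1$ theory for first-order equations by Lin and Tadmor \cite{LiT}. The discretization in Section \ref{S:control} is a variant of the one in \cite{CS,CSS}. The proof of Theorem \ref{T:MFG} uses the method of continuation as in Peng and Wu \cite{PW}, and that of Proposition \ref{P:concentration} uses the method of mixtures for exponential supermartingales \cite{PKL}. Inequality \eqref{LLineq} below is the argument of \cite{LL} written for $N$ players. For coercive couplings it gives a rate at once, and the difficulty addressed here is the absence of coercivity.

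\subsection{Main assumptions}\label{SS:assumptions}

The volatilities satisfy
\begin{equation}\label{A:sigma}
\sigma\in C^\infty(\T^d;\R^{d\times d_1})\quad\text{and}\quad\sigma^0\in\R^{d\times d_0}.
\end{equation}
The absence of common noise corresponds to $d_0=0$. The Lagrangian $L:\T^d\times\R^d\to\R$ is smooth and, for some $C_0>0$,
\begin{equation}\label{A:L}
C_0^{-1}\Id\le D^2_{\alpha\alpha}L\le C_0\Id\quad\text{and}\quad|D_xL|+|D^2_{xx}L|\le C_0 .
\end{equation}
Thus $H$ is smooth, $C_0^{-1}\Id\le D^2_{pp}H\le C_0\Id$, and $|D_xH|\le C_0$. We assume that
\begin{equation}\label{A:m0}
m_0\ \text{has a bounded density}.
\end{equation}

Fix $s>d/2+2$, so that $H^s(\T^d)\subset C^2(\T^d)$ and the set $\mathcal P$ of probability measures on $\T^d$ is compact in $H^{-s}(\T^d)$. The couplings $F,G:\mathcal P\to H^s$ satisfy, for all $m,m'\in\mathcal P$,
\begin{equation}\label{A:Lip}
\|F(m)-F(m')\|_s+\|G(m)-G(m')\|_s\le C_0\|m-m'\|_{-s}
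\end{equation}
and
\begin{equation}\label{A:mono}
\langle F(m)-F(m'),m-m'\rangle\ge0,\qquad\langle G(m)-G(m'),m-m'\rangle\ge0 .
\end{equation}
Conditions \eqref{A:sigma}--\eqref{A:mono} are assumed throughout. In Theorem \ref{T:common} only, we also require a continuous map $F'$ from $\mathcal P$ to the bounded linear operators $H^{-s}\to H^s$ such that
\begin{equation}\label{A:C11}
\|F(m')-F(m)-F'(m)(m'-m)\|_s\le C_0\|m'-m\|^2_{-s},
\end{equation}
and the same for $G$.

\begin{remark}
The assumptions hold for $F(x,m)=U(x)+K*m(x)$ whenever $U$ and $K$ are smooth and the Fourier coefficients of $K$ have nonnegative real part. The potential $U$ and the odd part of $K$ are arbitrary. Neither strict monotonicity nor a potential structure is needed.
\end{remark}

\subsection{Organization of the paper}

Section \ref{S:L1} contains the $L^1$ estimate for deterministic HJB equations. In Section \ref{S:control}, we prove the stability inequality for one player in a random environment and derive its consequences for best responses. Section \ref{S:limit} is devoted to the MFG and to the limit $N\to\infty$.

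\subsection{Notation}

The norms of $H^{\pm s}$ are $\|\cdot\|_{\pm s}$, their duality is $\langle\cdot,\cdot\rangle$, and the inner product of $H^{-s}$ is $(\cdot,\cdot)_{-s}$. The operators $D$ and $\dv$ act in $x$. Paths are lifted to $\R^d$ when they are subtracted. The completed filtration generated by $W$ is $\FF^W$.

We let $\lambda_0$ be the sum of the Lebesgue measure on $(0,T)$ and $\delta_T$. We write $F_t=F$ for $t<T$ and $F_T=G$, so that both couplings appear in a single integral against $\lambda_0$. The letter $C$ stands for constants that depend only on $T$ and the data in Section \ref{SS:assumptions}, unless stated otherwise. They never depend on $N$, on $\eps$, or on the probability space.

\section{Propagation of an $L^1$ bound for deterministic HJB equations}\label{S:L1}

For $\delta\in(0,1]$, set $a^\delta=\frac12\sigma\sigma^\tau+\delta\Id$ and consider
\begin{equation}\label{hjb}
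-\partial_tu-\tr(a^\delta D^2u)+H(x,Du)=0 .
\end{equation}
For smooth terminal data, this uniformly parabolic equation has a unique smooth solution, which depends smoothly on parameters in the data \cite{LSU}. The next estimate is independent of $\delta$.

\begin{proposition}\label{P:L1}
Let $u=u^\theta_t(x)$ be smooth on $[t_0,t_1]\times\T^d\times[-1,1]$ and solve \eqref{hjb} for every $\theta$. Assume that there are constants $K,\kappa\ge0$ such that $|Du|\le K$ and, for all $(h,r)\in\R^d\times\R$,
\begin{equation}\label{joint}
D^2u\,h\cdot h+2r\,D\partial_\theta u\cdot h+r^2\partial^2_\theta u\le K|h|^2+\kappa r^2 .
\end{equation}
Then $S:=\kappa-\partial_\theta^2u$ is nonnegative and, for a constant $C$ depending only on $K$, $\sigma$ and $H$,
\[
\int_{\T^d}S_{t_0}\,dx\le e^{C(t_1-t_0)}\int_{\T^d}S_{t_1}\,dx .
\]
\end{proposition}

\begin{proof}
Set $w=\partial_\theta u$, $b=D_pH(x,Du)$ and $\Lambda=K\Id-D^2u$. By \eqref{joint}, the quadratic form
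\[
(h,r)\mapsto\Lambda h\cdot h-2r\,Dw\cdot h+Sr^2
\]
is nonnegative. Hence $S\ge0$ and $(Dw\cdot h)^2\le S\,\Lambda h\cdot h$ for all $h$. Summing over the columns $h$ of $(D^2_{pp}H)^{1/2}$ gives
\[
D^2_{pp}H\,Dw\cdot Dw\le S\tr(D^2_{pp}H\,\Lambda).
\]
Since $|Du|\le K$, we also have
\[
\tr(D^2_{pp}H\,\Lambda)=K\tr D^2_{pp}H+\tr D^2_{px}H-\dv b\le C-\dv b .
\]
Differentiating \eqref{hjb} twice in $\theta$ now yields
\[
-\partial_tS-\tr(a^\delta D^2S)+b\cdot DS=D^2_{pp}H\,Dw\cdot Dw\le S\,(C-\dv b),
\]
that is,
\[
-\partial_tS-\tr(a^\delta D^2S)+\dv(bS)\le CS .
\]
We integrate over $\T^d$. The transport term vanishes, and
\[
\int\tr(a^\delta D^2S)\,dx=\tfrac12\int S\,\dv\dv(\sigma\sigma^\tau)\,dx\le C\int S\,dx .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\section{The control problem in a random environment}\label{S:control}

\subsection{The value and the stability inequality}

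Fix a probability space with a filtration $\FF$ satisfying the usual conditions. It carries an $\FF$-Brownian motion $(B,W)$ and an $\FF_0$-measurable random variable $\xi$ with law $m_0$. A \emph{control} is an $\FF$-progressive process $\alpha$ with $\E\int_0^T|\alpha_t|^2dt<\infty$. Its state $X^\alpha$ solves
\[
dX_t=\alpha_t\,dt+\sigma(X_t)\,dB_t+\sigma^0dW_t,\qquad X_0=\xi .
\]

\begin{definition}
An \emph{environment} is the completed filtration $\GG$ generated by
\begin{enumerate}[(a)]
\item an $\FF_0$-measurable random variable independent of $\xi$, and
\item a process $W'$, having $W$ among its components, such that $(B,W')$ is an $\FF$-Brownian motion.
\end{enumerate}
A \emph{cost} $f$ consists of a finite deterministic measure $\lambda$ on $(0,T]$ and a $\GG$-progressive process $(f_t)$ with values in $C^2(\T^d)$. We write
\[
f[X]=\int f_t(X_t)\,\lambda(dt),\qquad|f|^2=\int\|f_t\|_{C^2}^2\,\lambda(dt),
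\]
and say that $f$ is \emph{$M$-bounded} if $\lambda((0,T])\le M$ and $|f|\le M$ almost surely.
\end{definition}

If $f$ and $\phi$ are costs, possibly with different measures, then $f+\theta\phi$ denotes the functional $f[X]+\theta\phi[X]$. The objective, the value and the \emph{excess} of a control are
\[
\mathcal J(\alpha;f)=\E\Big[\int_0^TL(X^\alpha_t,\alpha_t)\,dt+f[X^\alpha]\Big],\qquad V(f)=\inf_\alpha\mathcal J(\alpha;f),
\]
\[
e(\alpha;f)=\mathcal J(\alpha;f)-V(f).
\]
The infimum is over all controls, so these quantities do not change if the environment is enlarged.

\begin{theorem}\label{T:stability}
Let $f$ and $\phi$ be $M$-bounded costs. There exists $C$, depending on $M$ but not on the environment, such that
\begin{equation}\label{semiconvex}
\theta\mapsto V(f+\theta\phi)+C\theta^2\,\E|\phi|^2\quad\text{is convex on }[-1,1].
\end{equation}
Moreover, for all controls $\alpha$ and $\alpha'$,
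\begin{equation}\label{stab}
\E\big[\phi[X^\alpha]-\phi[X^{\alpha'}]\big]\le e(\alpha;f)+e(\alpha';f)+C\,\E|\phi|^2 .
\end{equation}
\end{theorem}

The function $\theta\mapsto V(f+\theta\phi)$ is concave, being an infimum of affine functions. By \eqref{semiconvex}, it is therefore $C^{1,1}$.

\subsection{The discretized problem}\label{SS:discrete}

Fix $n\in\mathbb N$, let $t_k=kT/n$, and take $\delta=1/n$ in \eqref{hjb}. With $\rho_n$ a standard mollifier of radius $1/n$, define
\[
f_k=\rho_n*\int_{(t_{k-1},t_k]}f_t\,\lambda(dt),\qquad k=1,\dots,n,
\]
and define $\phi_k$ in the same way. These functions are $\GG_{t_k}$-measurable, and
\begin{equation}\label{lumps}
\sum_k\|f_k\|_{C^2}\le M^{1/2}|f|,\qquad\sum_k\|\phi_k\|_{C^2}\le M^{1/2}|\phi| .
\end{equation}

We construct $u=u^\theta$ backward in time, starting from $u_T=0$. On $[t_{k-1},t_k)$, it is the solution of \eqref{hjb} with terminal value
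\begin{equation}\label{jump}
u_{t_k-}(x)=\E\Big[(u_{t_k}+f_k+\theta\phi_k)\big(x+\sigma^0(W_{t_k}-W_{t_{k-1}})\big)\,\Big|\,\GG_{t_{k-1}}\Big].
\end{equation}
On this interval $u$ is $\GG_{t_{k-1}}$-measurable. It is smooth in $(t,x,\theta)$, with deterministic bounds that depend on $n$ and are locally uniform in $\theta$. We set
\[
v_n(\theta)=\E\int_{\T^d}u^\theta_0\,dm_0 .
\]

To interpret $u$, enlarge the probability space by an independent $d$-dimensional Brownian motion $\tilde B$. A square integrable process $\alpha$ is an \emph{$n$-control} if, on each interval $[t_{k-1},t_k)$, it is progressive for the filtration $\FF_{t_{k-1}}\vee\sigma(B_r,\tilde B_r:r\le t)$. Its state $Y$ solves
\[
dY_t=\alpha_t\,dt+\sigma(Y_t)\,dB_t+\sqrt{2/n}\,d\tilde B_t
\]
between the times $t_k$, and jumps by $\sigma^0(W_{t_k}-W_{t_{k-1}})$ at $t_k$. The payment from time $t$ onward is
\[
\mathcal C^\theta_t=\int_t^TL(Y_r,\alpha_r)\,dr+\sum_{t_j>t}(f_j+\theta\phi_j)(Y_{t_j}).
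\]
We will use the function
\begin{equation}\label{e:ell}
\ell(x,\alpha,p):=L(x,\alpha)+p\cdot\alpha+H(x,p)\ge\frac1{2C_0}|\alpha+D_pH(x,p)|^2 ,
\end{equation}
which vanishes when $\alpha=-D_pH(x,p)$.

\begin{lemma}\label{L:discrete}
Let $|\theta|\le1$. The following hold, with constants depending on $M$ but not on $n$.
\begin{enumerate}[(a)]
\item If $t\in[t_k,t_{k+1})$ and $Y_t=x$, then $u^\theta_t(x)\le\E[\mathcal C^\theta_t\,|\,\GG_{t_k}]$ for every $n$-control, with equality for the feedback $\alpha=-D_pH(Y,Du^\theta(Y))$. Moreover, $|Du^\theta|\le C$.
\item As $n\to\infty$, $v_n(\theta)\to V(f+\theta\phi)$. The infimum defining $V$ may be restricted to controls adapted to $\xi$, $B$ and $\GG$.
\item For every control $\alpha$ there are $n$-controls $\alpha^n$ whose states, started from $\xi$, satisfy
\[
\E\sup_t|Y^n_t-X^\alpha_t|^2\to0\qquad\text{and}\qquad\E\,\mathcal C^\theta_0\to\mathcal J(\alpha;f+\theta\phi).
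\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Between the times $t_k$, It\^o's formula gives
\begin{equation}\label{ito}
du_t(Y_t)+L(Y_t,\alpha_t)\,dt=\ell(Y_t,\alpha_t,Du_t(Y_t))\,dt+Du_t(Y_t)\cdot\big(\sigma(Y_t)\,dB_t+\sqrt{2/n}\,d\tilde B_t\big).
\end{equation}
The increments of $W'$ on $[t_{k-1},t_k]$ are independent of $\FF_{t_{k-1}}\vee\sigma(B_r,\tilde B_r:r\le t_k)$, and $Y_{t_k-}$ is measurable for this $\sigma$-algebra. By \eqref{jump}, the difference
\[
(u_{t_k}+f_k+\theta\phi_k)(Y_{t_k})-u_{t_k-}(Y_{t_k-})
\]
therefore has conditional mean zero. This proves the representation.

Let $Y^\pm$ start from $x\pm h$ and be driven by the same process $\alpha$ and the same noises as $Y$. The control and the common noise cancel in the differences, and the standard estimates for stochastic flows give
\begin{equation}\label{flow}
\E\Big[\sup_{r\ge t}|Y^\pm_r-Y_r|^4+\sup_{r\ge t}|Y^+_r+Y^-_r-2Y_r|^2\,\Big|\,\GG_{t_k}\Big]\le C|h|^4 .
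\end{equation}
The gradient bound follows from the representation, \eqref{A:L}, \eqref{lumps} and \eqref{flow}.

(c) On $[t_k,t_{k+1})$, let $\alpha^n$ be the average of $\alpha$ over $[t_{k-1},t_k]$, and let $\alpha^n=0$ on the first interval. Then $\alpha^n$ is an $n$-control and $\alpha^n\to\alpha$ in $L^2$. The states converge by Gr\"onwall's inequality. The payments converge because $|D_\alpha L|\le C(1+|\alpha|)$, the costs are Lipschitz, and $X^\alpha$ is continuous.

(b) By (a) and (c), $\limsup v_n(\theta)\le V(f+\theta\phi)$. Conversely, let $\alpha^n$ be the optimal feedback control in (a) for $Y_0=\xi$. It is bounded uniformly in $n$, so $\E\sup_t|Y^n_t-X^{\alpha^n}_t|^2\to0$ and
\[
\mathcal J(\alpha^n;f+\theta\phi)=v_n(\theta)+o(1).
\]
The process $\alpha^n$ is adapted to $\xi$, $B$, $\GG$ and $\tilde B$, while the equation for $X^{\alpha^n}$ involves $\tilde B$ only through $\alpha^n$. By Fubini's theorem, we can freeze a path of $\tilde B$ without increasing the objective. This gives a control adapted to $\xi$, $B$ and $\GG$, and (b) follows.
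\end{proof}

In the next lemma, the constant in the $\theta$-direction is proportional to a conditional second moment of $\phi$. This is what produces the factor $\E|\phi|^2$ in \eqref{stab}.

\begin{lemma}\label{L:joint}
There exists $K$, independent of $n$, such that, for $|\theta|\le1$, inequality \eqref{joint} holds on $[t_k,t_{k+1})$ with $\kappa=\kappa_k:=K\,\E[|\phi|^2\,|\,\GG_{t_k}]$.
\end{lemma}

\begin{proof}
Let $\alpha$ be optimal for $u^\theta_t(x)$, and use the same process for $u^{\theta\pm r}_t(x\pm h)$. Since Lemma \ref{L:discrete}(a) rests only on \eqref{ito} and \eqref{jump}, its representation formula is valid for these parameters too. For $g\in C^2$,
\[
g(y^+)+g(y^-)-2g(y)\le C\|g\|_{C^2}\big(|y^++y^--2y|+|y^+-y|^2+|y^--y|^2\big).
\]
We apply this to $L(\cdot,\alpha)$, for which only the derivatives in $x$ matter, and to $f_j+\theta\phi_j$. With \eqref{lumps} and \eqref{flow}, we get
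\begin{align*}
u^{\theta+r}_t(x+h)&+u^{\theta-r}_t(x-h)-2u^\theta_t(x)\\
&\le C|h|^2+|r|\,\E\Big[\sum_{t_j>t}\big|\phi_j(Y^+_{t_j})-\phi_j(Y^-_{t_j})\big|\,\Big|\,\GG_{t_k}\Big]\\
&\le C|h|^2+C|r||h|\,\E[|\phi|^2\,|\,\GG_{t_k}]^{1/2}.
\end{align*}
Young's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stability}]
Set $S_t=\kappa_k-\partial_\theta^2u_t$ on $[t_k,t_{k+1})$ and $S_T=K|\phi|^2$. By Lemmas \ref{L:discrete}(a) and \ref{L:joint}, Proposition \ref{P:L1} applies on each interval, so that $S\ge0$ and
\[
\int S_{t_{k-1}}\,dx\le e^{CT/n}\int S_{t_k-}\,dx .
\]
The function $f_k+\theta\phi_k$ is affine in $\theta$, and $(\kappa_k)$ is a martingale. Hence \eqref{jump} gives
\[
S_{t_k-}(x)=\E\big[S_{t_k}\big(x+\sigma^0(W_{t_k}-W_{t_{k-1}})\big)\,\big|\,\GG_{t_{k-1}}\big].
\]
Translations preserve the Lebesgue measure, so $\E\int S_{t_k-}\,dx=\E\int S_{t_k}\,dx$. By induction, $\E\int S_0\,dx\le C\,\E|\phi|^2$. Using \eqref{A:m0}, we conclude that
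\begin{equation}\label{vn}
-v_n''(\theta)\le\|m_0\|_\infty\,\E\int S_0\,dx\le C\,\E|\phi|^2\qquad\text{for }|\theta|\le1 .
\end{equation}
Letting $n\to\infty$ proves \eqref{semiconvex}. In particular,
\begin{align*}
2V(f)-C\,\E|\phi|^2&\le V(f-\phi)+V(f+\phi)\\
&\le\mathcal J(\alpha;f)-\E\,\phi[X^\alpha]+\mathcal J(\alpha';f)+\E\,\phi[X^{\alpha'}],
\end{align*}
which is \eqref{stab}.
\end{proof}

\subsection{Best responses}

For a control $\alpha$, let $m^\alpha_t$ be the conditional law of $X^\alpha_t$ given $\FF^W_t$. The increments of $W$ after time $t$ are independent of $\FF_t$, so this is also the conditional law given $\FF^W_T$. Consequently, $m^\alpha$ belongs to the space $\mathcal M$ of $\FF^W$-adapted, $\mathcal P$-valued processes that are continuous in mean square. We always take progressive versions. The space $\mathcal M$ is complete for the distance
\[
\mathbf d(m,m')=\sup_{t\in[0,T]}\big(\E\|m_t-m_t'\|_{-s}^2\big)^{1/2}.
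\]

\begin{proposition}\label{P:best}
For every $M$-bounded, $\FF^W$-adapted cost $f$, there is a unique $m[f]\in\mathcal M$ such that, for all controls $\alpha$,
\begin{equation}\label{growth}
\mathbf d(m^\alpha,m[f])^2\le C\,e(\alpha;f).
\end{equation}
If $f$ and $f'$ are two such costs, with values in $H^s$ and the same measure $\lambda_0$, then
\begin{equation}\label{coco}
\mathbf d(m[f],m[f'])^2\le C\,\E\int\langle f'_t-f_t,\,m[f]_t-m[f']_t\rangle\,\lambda_0(dt).
\end{equation}
The constant $C$ depends on $M$.
\end{proposition}

\begin{proof}
Fix $t\in(0,T]$ and two controls $\alpha$ and $\alpha'$. We apply \eqref{stab} with the measure $\delta_t$ and the function
\[
\phi_t(x)=c\,(\delta_x,m^\alpha_t-m^{\alpha'}_t)_{-s},\qquad c\in(0,1].
\]
With $Q=\E\|m_t^\alpha-m_t^{\alpha'}\|^2_{-s}$, this gives $cQ\le e(\alpha;f)+e(\alpha';f)+Cc^2Q$. Choosing $c$ small yields
\[
\mathbf d(m^\alpha,m^{\alpha'})^2\le C\big(e(\alpha;f)+e(\alpha';f)\big).
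\]
Thus $m^\alpha$ converges along every minimizing sequence to one and the same limit $m[f]$, and \eqref{growth} holds.

Now suppose that $e(\alpha;f)\le\delta$ and $e(\alpha';f')\le\delta$. Then
\begin{align*}
e(\alpha';f)&\le\delta+\mathcal J(\alpha';f)-\mathcal J(\alpha;f)\\
&\le2\delta+\E\int\langle f'_t-f_t,\,m^\alpha_t-m_t^{\alpha'}\rangle\,\lambda_0(dt).
\end{align*}
Apply \eqref{growth} to $\alpha'$ and let $\delta\to0$ to obtain \eqref{coco}.
\end{proof}

\subsection{Concentration in the absence of common noise}

From now on, the probability space carries an $\FF$-Brownian motion $(W,B^1,\dots,B^N)$ and independent $\FF_0$-measurable random variables $\xi^1,\dots,\xi^N$ with law $m_0$. Every player may use all the information in $\FF$. In particular, the states $X^i$ need not be independent. The next result shows that they obey a law of large numbers anyway, as soon as their average excess is small.

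\begin{proposition}\label{P:concentration}
Assume that there is no common noise, and let $f$ be a deterministic $M$-bounded cost. There exists $C$, depending on $M$, such that, for all controls $\alpha^1,\dots,\alpha^N$ and with $\eta=\frac1N\sum_ie(\alpha^i;f)$,
\[
\sup_{t\in[0,T]}\E\|m^N_t-m[f]_t\|^2_{-s}\le C\Big(\eta+\frac1N\Big).
\]
\end{proposition}

\begin{proof}
The case $t=0$ is clear. For $t\in(0,T]$, it suffices to prove that
\begin{equation}\label{onemode}
\E\,\langle\varphi,m^N_t-m[f]_t\rangle^2\le C\Big(\eta+\frac1N\Big)\qquad\text{whenever }\|\varphi\|_{C^2}\le1 .
\end{equation}
Indeed, we may then sum over Fourier modes, because $\sum_{k\in\mathbb Z^d}(1+|k|^2)^{2-s}<\infty$.

Let $\phi$ be the cost with measure $\delta_t$ and function $\varphi$. The functions $u^\theta$ of Section \ref{SS:discrete} are now deterministic. Let $Y^i$ be the states of the $n$-controls associated with $\alpha^i$ in Lemma \ref{L:discrete}(c), driven by independent Brownian motions $\tilde B^i$. By \eqref{ito} and \eqref{jump}, the payment of player $i$ is
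\begin{equation}\label{decomp}
\mathcal C^{i,\theta}_0=u^\theta_0(\xi^i)+R^{i,\theta}+I^{i,\theta},
\end{equation}
where $R^{i,\theta}\ge0$ is the time integral of $\ell$ and $I^{i,\theta}$ is the stochastic integral. Define
\[
R^\theta=\frac1N\sum_iR^{i,\theta},\qquad I=\sum_i(I^{i,\theta}-I^{i,0}),
\]
\[
\Sigma=\frac1N\sum_i(u_0^\theta-u^0_0)(\xi^i)-\big(v_n(\theta)-v_n(0)\big),\qquad Z_n=\frac1N\sum_i\rho_n*\varphi(Y^i_{t_j})-v_n'(0),
\]
where $j$ is such that $t\in(t_{j-1},t_j]$. Subtracting \eqref{decomp} for $\theta$ and for $0$, averaging in $i$, and using \eqref{vn}, we obtain
\begin{equation}\label{pathwise}
\theta Z_n+C\theta^2\ge\Sigma+R^\theta-R^0+\frac IN\qquad\text{for }|\theta|\le1 .
\end{equation}

By \eqref{e:ell} and the uniform convexity of $H$,
\[
|p-p'|^2\le C\big(\ell(x,\alpha,p)+\ell(x,\alpha,p')\big).
\]
The martingales of different players are orthogonal. Hence the quadratic variation of $I$ satisfies $\langle I\rangle\le CN(R^\theta+R^0)$. Fix $c\in(0,1]$ so small that $\frac c2\langle I\rangle\le N(R^\theta+R^0)$. Then \eqref{pathwise} implies
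\[
cN\big(-\theta Z_n-C\theta^2-2R^0\big)\le-cN\Sigma-cI-\frac{c^2}2\langle I\rangle .
\]
The exponential of $-cI-\frac{c^2}2\langle I\rangle$ has conditional mean at most $1$ given $\FF_0$. Since $|u^\theta_0-u^0_0|\le|\theta|$, Hoeffding's lemma gives $\E e^{-cN\Sigma}\le e^{c^2N\theta^2/2}$. Therefore, for some $C_1\ge2$ and all $|\theta|\le1$,
\[
\E\exp\big(cN(-\theta Z_n-C_1\theta^2-2R^0)\big)\le e^{-cN\theta^2}.
\]

We integrate this inequality against $\sqrt N\,d\theta$ on $[-1,1]$. The integral of the right-hand side is bounded independently of $N$. Since $|Z_n|\le2$, the exponent on the left is maximal at $\theta_*=-Z_n/(2C_1)\in[-\frac12,\frac12]$. Keeping only the region $|\theta-\theta_*|\le\frac1{2\sqrt N}$, we find
\[
\E\exp\Big(cN\Big(\frac{Z_n^2}{4C_1}-2R^0\Big)\Big)\le C .
\]
By Jensen's inequality, $\E Z_n^2\le C(\E R^0+1/N)$.

Finally, let $n\to\infty$. By \eqref{decomp} and Lemma \ref{L:discrete}, $\E R^0\to\eta$. The concave functions $v_n$ converge to the differentiable function $\theta\mapsto V(f+\theta\phi)$, so $v_n'(0)$ converges to its derivative at $0$. Testing with a minimizing sequence for $f$ gives
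\[
V(f+\theta\phi)\le V(f)+\theta\langle\varphi,m[f]_t\rangle\qquad\text{for all }\theta,
\]
so this derivative is $\langle\varphi,m[f]_t\rangle$. This proves \eqref{onemode}.
\end{proof}

\section{The mean field limit}\label{S:limit}

\subsection{The MFG equilibrium}

For $m\in\mathcal M$, let $\mathbf F(m)$ be the cost with measure $\lambda_0$ and functions $F_t(\cdot,m_t)$.

\begin{definition}\label{D:MFG}
An \emph{MFG equilibrium} is a process $m\in\mathcal M$ such that $m=m[\mathbf F(m)]$.
\end{definition}

This is the Lagrangian form of the MFG, stated without reference to an optimal control. If $m$ is a strong equilibrium in the usual sense, that is, $m=m^\alpha$ for a control $\alpha$ that is optimal for $\mathbf F(m)$, then $m$ satisfies Definition \ref{D:MFG} by \eqref{growth}.

\begin{theorem}\label{T:MFG}
There exists a unique MFG equilibrium.
\end{theorem}

\begin{proof}
Let $M_0$ be a bound for $\|F\|_s$ and $\|G\|_s$ on $\mathcal P$. For $\rho\in[0,1]$, consider the equation
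\begin{equation}\label{continuation}
m=m[\rho\,\mathbf F(m)+f],
\end{equation}
where $f$ is $\FF^W$-progressive, has measure $\lambda_0$, and satisfies $\|f_t\|_s\le(1-\rho)M_0$. If $m$ and $m'$ solve \eqref{continuation} with $f$ and $f'$, then \eqref{coco}, \eqref{A:mono} and the Cauchy-Schwarz inequality give
\begin{equation}\label{apriori}
\mathbf d(m,m')\le C\Big(\E\int\|f_t-f'_t\|_s^2\,\lambda_0(dt)\Big)^{1/2},
\end{equation}
with $C$ independent of $\rho$. This proves uniqueness.

Equation \eqref{continuation} is solvable for $\rho=0$. Assume that it is solvable for some $\rho$ and all admissible $f$. Let $\rho'\in(\rho,1]$ and $\|f_t\|_s\le(1-\rho')M_0$. To $\mu\in\mathcal M$, associate the solution of \eqref{continuation} with $f$ replaced by $f+(\rho'-\rho)\mathbf F(\mu)$. By \eqref{A:Lip} and \eqref{apriori}, this map is a contraction when $\rho'-\rho$ is less than a constant independent of $\rho$. Its fixed point solves \eqref{continuation} for $\rho'$. We reach $\rho=1$ in finitely many steps.
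\end{proof}

For the rest of the paper, $m$ is the MFG equilibrium, $\bar V=V(\mathbf F(m))$, and $e(\alpha)=e(\alpha;\mathbf F(m))$.

\subsection{Approximate Nash equilibria}

A control of player $i$ is \emph{distributed} if it is adapted to $(\xi^i,B^i,W)$. By Lemma \ref{L:discrete}(b), there is a distributed control with excess at most $1/N$. Let $\bar\alpha^i$ be its copy for player $i$, let $\bar X^i$ be the corresponding state, and let $\bar m^N$ and $\bar m^{N,i}$ be the empirical measures of the $\bar X^j$.

Conditionally on $W$, the $\bar X^i_t$ are independent with a common law $\bar m_t$. By \eqref{growth},
\begin{equation}\label{sampling}
\E\|\bar m_t-m_t\|^2_{-s}+\E\|\bar m^N_t-m_t\|^2_{-s}\le\frac CN .
\end{equation}
For $I\subset\{1,\dots,N\}$, let $\GG^I$ be the filtration generated by $W$ and $(\xi^j,B^j)_{j\notin I}$. It is an environment for the players in $I$.

\begin{theorem}\label{T:converse}
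For every $i$ and every control $\beta$,
\[
J^i(\bar\alpha^1,\dots,\bar\alpha^N)\le J^i(\beta,(\bar\alpha^j)_{j\ne i})+\frac CN .
\]
\end{theorem}

\begin{proof}
The cost $\phi$ with measure $\lambda_0$ and functions $\phi_t=F_t(\bar m^{N,i}_t)-F_t(m_t)$ is bounded and $\GG^{\{i\}}$-adapted. By \eqref{A:Lip} and \eqref{sampling}, $\E|\phi|^2\le C/N$. The gain from deviating is
\[
e(\bar\alpha^i)-e(\beta)+\E\big[\phi[\bar X^i]-\phi[X^\beta]\big],
\]
and, by \eqref{stab}, this is at most $2e(\bar\alpha^i)+C/N$.
\end{proof}

\subsection{Convergence}

\begin{definition}
Let $\eps\in[0,1]$. The controls $\alpha=(\alpha^1,\dots,\alpha^N)$ form an \emph{$\eps$-equilibrium} if, for all distributed controls $\beta^1,\dots,\beta^N$,
\[
\frac1N\sum_{i=1}^N\Big(J^i(\alpha)-J^i(\beta^i,(\alpha^j)_{j\ne i})\Big)\le\eps .
\]
\end{definition}

This condition is weak. It is satisfied by open-loop and by distributed $\eps$-Nash equilibria, symmetric or not, and $\FF$ may contain additional randomness. By Theorem \ref{T:converse}, $\eps$-equilibria exist for $\eps=C/N$. For an $\eps$-equilibrium, we write
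\[
\eta=\frac1N\sum_ie(\alpha^i).
\]

\begin{theorem}\label{T:sharp}
Assume that there is no common noise. Every $\eps$-equilibrium satisfies
\[
\eta+\sup_{t\in[0,T]}\E\|m^N_t-m_t\|^2_{-s}\le C\Big(\eps+\frac1N\Big).
\]
\end{theorem}

For distinct players $\mathbf i=(i_1,\dots,i_k)$, let $m^{\mathbf i}_t$ be the conditional law of $(X^{i_1}_t,\dots,X^{i_k}_t)$ given $\FF^W_t$. The symbol $\operatorname{avg}_{\mathbf i}$ denotes the average over all such $k$-tuples.

\begin{theorem}\label{T:common}
Assume \eqref{A:C11} and allow a common noise. Every $\eps$-equilibrium satisfies $\eta\le C(\eps+1/N)$. Moreover, for $k\le N$ and $r>kd/2+2$,
\begin{equation}\label{chaos}
\operatorname{avg}_{\mathbf i}\ \sup_{t\in[0,T]}\E\|m^{\mathbf i}_t-m_t^{\otimes k}\|^2_{H^{-r}(\T^{kd})}\le C_{k,r}\Big(\eps+\frac1N\Big),
\end{equation}
and
\begin{equation}\label{values}
\Big|\frac1N\sum_iJ^i(\alpha)-\bar V\Big|+\sup_{t\in[0,T]}\E\|m^N_t-m_t\|^2_{-s}\le C\Big(\eps+\frac1N\Big)^{1/2}.
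\end{equation}
\end{theorem}

Both proofs start from the following inequality. Set
\[
\mu_t=m^N_t-m_t\qquad\text{and}\qquad\zeta_t=\bar m^N_t-m_t .
\]

\begin{lemma}
Every $\eps$-equilibrium satisfies
\begin{equation}\label{LLineq}
\eta\le\eps+\frac CN+\E\int\langle F_t(m^N_t)-F_t(m_t),\zeta_t\rangle\,\lambda_0(dt).
\end{equation}
\end{lemma}

\begin{proof}
Take $\beta^i=\bar\alpha^i$ in the definition of an $\eps$-equilibrium. This deviation does not change the states of the other players. By \eqref{A:Lip}, replacing $m^{N,i}$ by $m^N$ changes each objective by at most $C/N$. Since $e(\bar\alpha^i)\le1/N$, we obtain
\[
\eta\le\eps+\frac CN+\E\int\langle F_t(m^N_t)-F_t(m_t),\bar m^N_t-m^N_t\rangle\,\lambda_0(dt).
\]
Now write $\bar m^N_t-m^N_t=\zeta_t-\mu_t$ and use \eqref{A:mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
By \eqref{LLineq}, \eqref{A:Lip}, \eqref{sampling} and Proposition \ref{P:concentration},
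\[
\eta\le\eps+\frac CN+\frac C{\sqrt N}\Big(\eta+\frac1N\Big)^{1/2}.
\]
Hence $\eta\le C(\eps+1/N)$. Another application of Proposition \ref{P:concentration} gives the bound for $m^N$.
\end{proof}

With common noise, Proposition \ref{P:concentration} is not available. We apply Theorem \ref{T:stability} instead to groups of players. A group of $k$ players is a single player on $\T^{kd}$, whose Lagrangian and cost are the sums of the individual ones, and whose initial law $m_0^{\otimes k}$ has a bounded density. The results of Section \ref{S:control} apply to it, with constants depending on $k$ and with $s$ replaced by $r$. Its value is $k\bar V$, and its excess is the sum of the individual excesses.

\begin{proof}[Proof of Theorem \ref{T:common}]
\emph{Step 1: the bound for $\eta$.} For $I\subset\{1,\dots,N\}$ with $|I|\le2$, set
\[
\zeta^I_t=\frac1N\sum_{j\notin I}(\delta_{\bar X^j_t}-m_t).
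\]
This process is $\GG^I$-adapted, and
\begin{equation}\label{cavity}
\|\zeta_t-\zeta^I_t\|_{-s}\le\frac CN,\qquad\E\|\zeta^I_t\|^2_{-s}\le\frac CN .
\end{equation}
By \eqref{A:C11}, the last term of \eqref{LLineq} is at most $A_1+C_1A_2$, where $C_1=C_0$ and
\[
A_1=\E\int\langle F_t'(m_t)^*\zeta_t,\mu_t\rangle\,\lambda_0(dt),\qquad A_2=\E\int\|\mu_t\|_{-s}^2\|\zeta_t\|_{-s}\,\lambda_0(dt).
\]

To estimate $A_1$, let $\phi^i$ be the cost with measure $\lambda_0$ and functions $F_t'(m_t)^*\zeta^{\{i\}}_t$. It is bounded and $\GG^{\{i\}}$-adapted, and $\E|\phi^i|^2\le C/N$. Writing $\mu_t=m^N_t-\bar m^N_t+\zeta_t$ and using \eqref{sampling} and \eqref{cavity}, we get
\[
A_1\le\frac CN+\frac1N\sum_i\E\big[\phi^i[X^i]-\phi^i[\bar X^i]\big].
\]
Inequality \eqref{stab}, applied to $4\phi^i$, then gives $A_1\le\eta/4+C/N$.

To estimate $A_2$, introduce
\[
\psi_t(x,y)=(\delta_x-m_t,\delta_y-m_t)_{-s}.
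\]
This function is bounded in $C^2(\T^{2d})$, because $s>d/2+2$. Moreover,
\begin{equation}\label{pairs}
\Big|\|\mu_t\|^2_{-s}-\operatorname{avg}_{i\ne j}\psi_t(X^i_t,X^j_t)\Big|\le\frac CN .
\end{equation}
Let $\psi^{ij}$ be the cost for the pair $(i,j)$ with measure $\lambda_0$ and functions $\|\zeta_t^{\{i,j\}}\|_{-s}\,\psi_t$. It is bounded and $\GG^{\{i,j\}}$-adapted, and $\E|\psi^{ij}|^2\le C/N$. By \eqref{cavity} and \eqref{pairs},
\[
A_2\le\frac CN+\operatorname{avg}_{i\ne j}\E\,\psi^{ij}[X^i,X^j].
\]
Conditional independence and \eqref{sampling} give
\[
\E\,\psi^{ij}[\bar X^i,\bar X^j]=\E\int\|\zeta^{\{i,j\}}_t\|_{-s}\|\bar m_t-m_t\|_{-s}^2\,\lambda_0(dt)\le\frac CN .
\]
Applying \eqref{stab} to the pair, with the cost $8C_1\psi^{ij}$, we find
\[
8C_1\,\E\,\psi^{ij}[X^i,X^j]\le e(\alpha^i)+e(\alpha^j)+\frac CN ,
\]
so that $C_1A_2\le\eta/4+C/N$. Thus \eqref{LLineq} becomes $\eta\le\eps+C/N+\eta/2$, which proves the bound for $\eta$.

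\emph{Step 2: proof of \eqref{chaos}.} Copies of a minimizing sequence of distributed controls form a minimizing sequence for a group of $k$ players, with conditional laws converging to $m^{\otimes k}$. Hence $m^{\otimes k}$ is the best response of the group, and \eqref{growth} reads
\[
\sup_t\E\|m^{\mathbf i}_t-m_t^{\otimes k}\|^2_{H^{-r}(\T^{kd})}\le C_{k,r}\sum_{l=1}^ke(\alpha^{i_l}).
\]
Average over $\mathbf i$ and use Step 1.

\emph{Step 3: proof of \eqref{values}.} Let $c=(\eps+1/N)^{1/2}$. For $t>0$, apply \eqref{stab} to the pair $(i,j)$, with the measure $\delta_t$ and the function $c\,\psi_t$. Since $\E\psi_t(\bar X^i_t,\bar X^j_t)=\E\|\bar m_t-m_t\|^2_{-s}$, inequalities \eqref{sampling} and \eqref{pairs} give
\[
\E\|\mu_t\|^2_{-s}\le\frac CN+\frac{2\eta+2/N}c+Cc\le Cc .
\]
The same bound is clear for $t=0$. Finally, by \eqref{A:Lip} and \eqref{A:C11},
\begin{align*}
\frac1N\sum_iJ^i(\alpha)-\bar V&=\eta+\E\int\langle F_t(m^N_t)-F_t(m_t),m^N_t\rangle\,\lambda_0(dt)+O(1/N)\\
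&=\E\int\big\langle F_t'(m_t)\,\E[\mu_t\,|\,\FF^W_t],m_t\big\rangle\,\lambda_0(dt)+O(c).
\end{align*}
The last integral is $O(c)$ by \eqref{chaos} with $k=1$ and $r=s$.
\end{proof}

\begin{remark}
The bound for $m^N$ in Theorem \ref{T:sharp} cannot be improved. The sampling error $\E\|m^N_0-m_0\|^2_{-s}$ is a positive multiple of $1/N$. For the dependence on $\eps$, take $F=G=0$, $\sigma=0$, $L=|\alpha|^2/2$ and a nonuniform $m_0$. A common constant control of size $(2\eps/T)^{1/2}$ is then an $\eps$-equilibrium. For a suitable direction and small $\eps$, it moves the law at time $T$ by an amount of order $\sqrt\eps$ in $H^{-s}$.
\end{remark}

\begin{remark}
Some condition like \eqref{A:m0} is necessary. Suppose that there is no noise, $F=0$, and $G$ does not depend on $m$. If $m_0$ is a Dirac mass at a point from which two optimal trajectories start, then the game has exact Nash equilibria with different limits.
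\end{remark}

\begin{remark}
Theorems \ref{T:MFG} and \ref{T:sharp} remain true if $0$ is replaced by $-c_0\|m-m'\|^2_{-s}$ in \eqref{A:mono}, where $c_0>0$ is small enough in terms of the other data. The additional term is absorbed by the left-hand side of \eqref{coco} in the first proof, and by Proposition \ref{P:concentration} in the second. In particular, both theorems hold on any fixed horizon for sufficiently weak couplings that are not monotone, even after shocks have formed.
\end{remark}

\end{document}
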